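\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\bk}{\mathbf k}
\newcommand{\fg}{\mathfrak f}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}

\begin{document}

\begin{center}
{\LARGE\bf $d^N=0$ on the standard simplex}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Dubois-Violette which computes the
generalized (co)homology of the $N$-complexes attached to a (co)simplicial
module. One cone identity on the standard simplex reduces it to the uniqueness
of ordinary projective resolutions. The proof covers all the $N$-differentials
$d_p$, and it shows that the explicit comparison maps are natural homotopy
equivalences.
\end{abstract}

\section{Introduction}

Our purpose is to prove in a simple way the main result of \cite{DV}: the
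generalized cohomology of each of the $N$-differentials $d_p$ of a cosimplicial
module is identified, by explicit maps, with the ordinary cohomology. This is
Theorem~2 of \cite{DV}, together with its complements, Theorems~3 and~4 (we use
the numbering of the arXiv version). We fix a commutative unital ring $\bk$ and
an integer $N\geq 2$; all modules are $\bk$-modules.

In Section 2 we prove an acyclicity criterion for $N$-differential modules.
The criterion is equivalent to Lemma~5 of \cite{DV}. There, as in \cite{KW},
acyclicity is obtained from a homotopy of degree $N-1$, which requires an
identity in the algebra of $q$-difference operators. Here it is obtained by a
direct induction on kernels.

In Section 3 we prove the theorem and its simplicial version. The oldest result
of this type is due to Spanier \cite{Spa}, who reduced the homology groups of
Mayer \cite{May} to the usual ones. The work closest to ours is that of Kassel
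and Wambst \cite{KW}, who treat Hochschild homology in the case $p=0$. We take
from them the idea of contracting an acyclic $N$-complex to ordinary
resolutions and comparing these. We apply it to the standard simplices, as in
the method of acyclic models \cite{EM}. The cone formula for the $q$-boundary,
again for $p=0$, can be found in \cite{AP}. Simplicial homology at roots of
unity is also a subject of \cite{Wam}, which we have not been able to consult,
so we claim no priority for the use of resolutions when $p=0$.

Two observations make the proof short. The first is that the cone formula holds
unchanged for every $d_p$, once the lowest term is replaced by the module of
ordinary boundaries. Each $p$ can then be treated by itself, and the successive
comparisons of the cohomologies of $d_p,d_{p+1},d_{p+2},\dots$ made in
\cite{DV} are not needed. The second is that a contraction which misses this
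lowest term is a projective resolution of zero. This gives all the vanishing
statements at once, without the exact hexagons which serve that purpose in
both \cite{DV} and \cite{KW}. The only results that we quote are Yoneda's lemma
and the comparison theorem for ordinary projective resolutions.

In Section 4 we comment on the scope of the argument.

\section{$N$-differential modules}

For $q\in\bk$ put $[n]=1+q+\dots+q^{n-1}$. In Sections 2 and 3, $q$ is fixed
and satisfies the hypothesis of \cite{DV}:
\[
(A_1)\qquad [N]=0\quad\mbox{and}\quad [1],\dots,[N-1]\ \mbox{are invertible}.
\]
From $[N]=0$ we get $q^N=1$ and $q[N-1]=-1$.

Let $M$ be an $N$-{\sl differential module}, that is, a module with an
endomorphism $D$ such that $D^N=0$. Its {\sl generalized homology} consists of
the modules $H_{(m)}(M)=\ker(D^m)/\im(D^{N-m})$ for $1\leq m\leq N-1$. We call
$M$ {\sl acyclic} if they all vanish.

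If two endomorphisms $D$ and $h$ of a module satisfy $Dh=I+qhD$, then induction
on $j$ gives
\begin{equation}\label{power}
D^jh=[j]D^{j-1}+q^jhD^j\qquad (j\geq 1).
\end{equation}

\begin{lemma}\label{criterion}
An $N$-differential module $(M,D)$ which has a linear endomorphism $h$ with
$Dh=I+qhD$ is acyclic.
\end{lemma}

\noindent{\bf Proof.} Let $1\leq j\leq N-1$. If $D^jy=0$, then
$y-[j]^{-1}Dhy\in\ker(D^{j-1})$ by (\ref{power}). Starting from
$\ker(D^0)=0$, we get $\ker(D^j)\subset\im(D)$ for all these $j$. Now let
$D^my=0$. If $y=D^iz$ with $0\leq i<N-m$, then
$z\in\ker(D^{m+i})\subset\im(D)$, so $y\in\im(D^{i+1})$. Hence
$y\in\im(D^{N-m})$. $\Box$

\medskip
The second step is a case of Kapranov's observation that the vanishing of one
$H_{(m)}$ forces that of the others \cite{Kapr}.

\section{$N$-complexes of (co)simplicial modules}

A {\sl cosimplicial module} $E$ is a covariant functor
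$\{0,\dots,n\}\mapsto E^n$ ($n\geq 0$) from finite ordinals and nondecreasing
maps to modules. The coface $\fg_i:E^n\to E^{n+1}$ is induced by the injection
which misses $i$. The differential $d=\sum_{i=0}^{n+1}(-1)^i\fg_i$ defines the
ordinary cohomology $H^n(E)$.

We recall the operators of \cite{DV}. For $p\geq 0$ put
$E_p=\oplus_{n\geq p-1}E^n$, where $E^{-1}=0$, and define on $E^n\subset E_p$
\[
\delta_{p+1}=\sum_{i=0}^{n-p}q^i\fg_i,\qquad
d_p=\delta_{p+1}+q^{n-p+1}\sum_{i=0}^{p}(-1)^i\fg_{n-p+1+i}.
\]
For $1\leq m\leq N-1$ and $s\in\mathbb Z$, let $C_{m,s}$ be the sequence
\[
\cdots\xrightarrow{d_p^{N-m}}E_p^{s}\xrightarrow{\ d_p^{m}\ }E_p^{s+m}
\xrightarrow{d_p^{N-m}}E_p^{s+N}\xrightarrow{\ d_p^{m}\ }\cdots
\]
of homogeneous components of $E_p$. Finally put $a_{p,0}=I$ and
\[
a_{p,r}=\delta_{p+1}^{N-2}\,\delta_{p+3}^{N-2}\cdots\delta_{p+2r-1}^{N-2}:
E^{2r+p-1}\to E^{Nr+p-1}\qquad(r\geq 1).
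\]
The {\sl comparison map} $\Phi_{m,p}:E_p\to C_{m,p-1}$ is $a_{p,r}$ on
$E^{2r+p-1}$ and $d_p^{m-1}a_{p+1,r}$ on $E^{2r+p}$. The following statement
contains Theorems 2 and 3 of \cite{DV}.

\begin{theorem}\label{main}
Assume $(A_1)$. Let $E$ be a cosimplicial module, $p\geq 0$ and
$1\leq m\leq N-1$. Then $d_p^N=0$ on $E_p$, and the following hold with
homotopies which are natural in $E$.\\
$(i)$ $\Phi_{m,p}:(E_p,d)\to C_{m,p-1}$ is a homotopy equivalence of
complexes.\\
$(ii)$ $C_{m,s}$ is contractible if neither $s$ nor $s+m$ is congruent to $p-1$
modulo $N$.\\
In particular, $\Phi_{m,p}$ and $\Phi_{N-m,p}$ induce isomorphisms
\[
\begin{array}{rcll}
\ker(d:E^{p-1}\to E^p)&\simeq&H^{p-1}_{(m)}(E_p,d_p),\\[1mm]
H^{2r+p-1}(E)&\simeq&H^{Nr+p-1}_{(m)}(E_p,d_p)&(r\geq 1),\\[1mm]
H^{2r+p}(E)&\simeq&H^{N(r+1)-m+p-1}_{(m)}(E_p,d_p)&(r\geq 0),
\end{array}
\]
and $H^n_{(m)}(E_p,d_p)=0$ in all other degrees.
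\end{theorem}

We shall write simplices as words. Let $T$ be the free unital associative
$\bk$-algebra on the letters $x_0,x_1,\dots$, and let $|u|$ denote the length
of a word $u$. Define linear maps $\partial,b:T\to T$ by $\partial(1)=b(1)=0$
and, for letters $v_0,\dots,v_n$,
\[
\partial(v_0\cdots v_n)=\sum_{i=0}^n q^i\,v_0\cdots\widehat{v_i}\cdots v_n,
\qquad
b(v_0\cdots v_n)=\sum_{i=0}^n(-1)^i\,v_0\cdots\widehat{v_i}\cdots v_n.
\]
Thus $b$ is the usual boundary, $b^2=0$, and
\[
\partial(uw)=\partial(u)w+q^{|u|}u\,\partial(w),\qquad
b(uw)=b(u)w+(-1)^{|u|}u\,b(w).
\]

For $n\geq -1$ and $\ell\geq 0$, let $P_n^\ell\subset T$ be spanned by the
words $x_{i_0}\cdots x_{i_n}$ with $i_0\leq\dots\leq i_n\leq\ell$; in
particular $P_{-1}^\ell=\bk$. A nondecreasing map $g$ acts by the substitution
$x_i\mapsto x_{g(i)}$, and this makes $P_n=(P_n^\ell)_{\ell\geq 0}$ a
cosimplicial module. For $n\geq 0$ the above words are the nondecreasing maps
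$\{0,\dots,n\}\to\{0,\dots,\ell\}$. By Yoneda's lemma, evaluation at
$x_0\cdots x_n$ therefore gives
\[
\Hom(P_n,E)=E^n\qquad(n\geq 0).
\]
Cosimplicial modules form an abelian category in which exactness is tested in
each degree, so $P_n$ {\sl is projective for} $n\geq 0$.

Deleting the letter in position $i$ is a homomorphism $P_{n+1}\to P_n$, which
induces $\fg_i$ under $\Hom(-,E)$. Hence $b$ induces $d$, applying $\partial$
to all but the last $p+1$ letters induces $\delta_{p+1}$, and $d_p$ is induced
by the operator $D=D_p$ given by
\begin{equation}\label{D}
D(uw)=\partial(u)w+q^{|u|}u\,b(w)\qquad(|w|=p+1).
\end{equation}
We put $D=0$ on words of length $p$. Note that $D=b$ on words of length $p+1$,
and that $D_0=\partial$. Let $R=\oplus_nR_n$ be the sequence of cosimplicial
modules
\[
\cdots\xrightarrow{D}P_{p+1}\xrightarrow{D}P_p\xrightarrow{D}b(P_p)
\longrightarrow 0\longrightarrow\cdots,
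\]
so that $R_n=P_n$ for $n\geq p$, $R_{p-1}=b(P_p)\subset P_{p-1}$, and $R_n=0$
for $n<p-1$.

\begin{lemma}\label{acyclic}
One has $D^N=0$, and $(R^\ell,D)$ is acyclic for every $\ell\geq 0$.
\end{lemma}

\noindent{\bf Proof.} Let $M\subset T$ be spanned by the words of length $>p$
and by the $b(w)$ with $|w|=p+1$. It is stable under $D$ and under left
multiplication by any letter $v$, and we have the {\sl cone identity}
\begin{equation}\label{cone}
D(vy)=y+qv\,D(y)\qquad(y\in M).
\end{equation}
For a word $y$ of length $>p$, this follows from (\ref{D}) and
$\partial(vu)=u+qv\,\partial(u)$. For $y=b(w)$, we have $D(y)=0$ and
$D(vy)=b(vy)=y-v\,b(y)=y$.

By (\ref{power}) it follows that $D^N(vy)=v\,D^N(y)$. Since $D^2=0$ on words of
length $p+1$, induction on the length gives $D^N=0$. Finally $R^\ell\subset M$
is stable under $D$ and under $h:y\mapsto x_0y$, so Lemma~\ref{criterion}
applies. $\Box$

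\medskip
It remains to express the comparison map on words. Define $\alpha_r$ on words
of length $\geq Nr$ by
\[
\alpha_0=I,\qquad
\alpha_r(uw)=\alpha_{r-1}\bigl(\partial^{N-2}(u)\,w\bigr)\quad
(r\geq 1,\ |u|=Nr-1).
\]
It lowers the length by $(N-2)r$, and $\alpha_r(uw)=\alpha_r(u)w$ whenever
$|u|\geq Nr$. Since $a_{p,r}=\delta_{p+1}^{N-2}a_{p+2,r-1}$, the homomorphism
$\alpha_r:P_{Nr+p-1}\to P_{2r+p-1}$ induces $a_{p,r}$ for every $p$. The next
lemma thus says that $\Phi_{1,p}$ commutes with the differentials, which is
Theorem~1 of \cite{DV}; formula (\ref{Dj}) below corresponds to Lemma 8$(i)$
there.

\begin{lemma}\label{chain}
For every $p\geq 0$ one has
\[
\begin{array}{lll}
(\mathrm I_r)&b\,\alpha_r=\alpha_rD_p&
\mbox{on words of length } Nr+p+1\quad(r\geq 0),\\[1mm]
(\mathrm{II}_r)&b\,\alpha_r=\alpha_{r-1}D_p^{N-1}&
\mbox{on words of length } Nr+p\quad(r\geq 1).
\end{array}
\]
\end{lemma}

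\noindent{\bf Proof.} Let $|w|=p+1$. From (\ref{cone}) we get
$D(u\,b(w))=\partial(u)\,b(w)$ by induction on $|u|$. Together with (\ref{D})
and $[j+1]=1+q[j]$, this gives
\begin{equation}\label{Dj}
D^j(uw)=\partial^j(u)w+[j]\,q^{|u|-j+1}\partial^{j-1}(u)\,b(w)\qquad(j\geq 1).
\end{equation}
Now $(\mathrm I_0)$ holds by definition. Let $r\geq 1$ and assume
$(\mathrm I_{r-1})$. Take $|u|=Nr-1$ and put $y=\partial^{N-2}(u)$. Then
$\alpha_r(uw)=\alpha_{r-1}(y)w$, where $\alpha_{r-1}(y)$ has odd length, and
(\ref{Dj}) gives $D^{N-1}(uw)=\partial(y)w-y\,b(w)$. Applying the case $p=0$ of
$(\mathrm I_{r-1})$ to $y$, we obtain $(\mathrm{II}_r)$:
\[
b\,\alpha_r(uw)=\alpha_{r-1}(\partial y)\,w-\alpha_{r-1}(y)\,b(w)
=\alpha_{r-1}D^{N-1}(uw).
\]
Next take $|u|=Nr$, so that $\alpha_r(u)$ has even length and $q^{|u|}=1$.
Applying the case $p=0$ of $(\mathrm{II}_r)$ to $u$, we obtain
$(\mathrm I_r)$:
\[
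b\,\alpha_r(uw)=\alpha_{r-1}(\partial^{N-1}u)\,w+\alpha_r(u)\,b(w)
=\alpha_r\bigl(\partial(u)w+u\,b(w)\bigr)=\alpha_rD(uw).\quad\Box
\]

We use the comparison theorem \cite[Theorem 2.2.6]{Weib} in the following form.
{\sl Between two projective resolutions of an object of an abelian category
there is a chain map inducing the identity of that object. It is unique up to
homotopy, and hence every such map is a homotopy equivalence.} In particular, a
projective resolution of $0$ is contractible.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Lemma~\ref{acyclic} gives
$d_p^N=0$. Consider the diagram
\[
\begin{CD}
\cdots @>{D^{N-m}}>> P_{N+m+p-1} @>{D^m}>> P_{N+p-1} @>{D^{N-m}}>> P_{m+p-1}
@>{D^m}>> P_{p-1}\\
@. @VV{\alpha_1D^{m-1}}V @VV{\alpha_1}V @VV{D^{m-1}}V @VV{I}V\\
\cdots @>{b}>> P_{p+2} @>{b}>> P_{p+1} @>{b}>> P_{p} @>{b}>> P_{p-1}
\end{CD}
\]
whose vertical arrows are $\alpha_r$ on $P_{Nr+p-1}$ and $\alpha_rD^{m-1}$ on
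$P_{Nr+m+p-1}$. It commutes by Lemma~\ref{chain}. By Lemma~\ref{acyclic}, the
upper row is exact and its last arrow has image $b(P_p)$. The lower row is
exact because $b(y)=0$ implies $y=b(x_0y)$.

If $p\geq 1$, both rows are therefore projective resolutions of
$P_{p-1}/b(P_p)$. If $p=0$, we remove the last column, in accordance with
$E^{-1}=0$, and both rows become projective resolutions of $b(P_0)=P_{-1}$. In
either case the vertical map induces the identity of the resolved object, so it
is a homotopy equivalence. The additive functor $\Hom(-,E)$ takes it to
$\Phi_{m,p}$. This proves $(i)$.

For $(ii)$, consider the complex
\[
\cdots\xrightarrow{\ D^m\ }R_{s+N}\xrightarrow{D^{N-m}}R_{s+m}
\xrightarrow{\ D^m\ }R_s\xrightarrow{D^{N-m}}\cdots.
\]
It is exact by Lemma~\ref{acyclic}. By the hypothesis on $s$, the term
$R_{p-1}$ does not occur, so the term of index $n$ is $P_n$ if $n\geq p$ and
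$0$ otherwise. The complex is thus a projective resolution of $0$, hence
contractible, and $\Hom(-,E)$ takes it to $C_{m,s}$.

All the homotopies were chosen independently of $E$, so they are natural. The
last assertions follow on taking cohomology, since the cohomology of $C_{m,s}$
is $H_{(m)}^{s+Nr}(E_p,d_p)$ at $E_p^{s+Nr}$ and
$H_{(N-m)}^{s+m+Nr}(E_p,d_p)$ at $E_p^{s+m+Nr}$. $\Box$

\medskip
\noindent{\bf Remark 1.} The maps $\alpha_r$ and Lemma~\ref{chain} serve only
to recognize the particular map $\Phi_{m,p}$. For the existence of natural
isomorphisms, Lemmas \ref{criterion} and \ref{acyclic} suffice, since the
comparison theorem itself supplies vertical arrows.

\medskip
Now let $E'$ be a simplicial module, and put $E'_{-1}=0$. Replacing cofaces by
faces and reversing the order of compositions, we obtain operators $d'$ and
$d'_p$ of degree $-1$ on $\oplus_{n\geq p-1}E'_n$, taken to be zero on
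$E'_{p-1}$, and maps $\Phi'_{m,p}$. Write $H_{(m),n}(E',d'_p)$ for the
generalized homology of $d'_p$ in degree $n$.

\begin{theorem}\label{dual}
Assume $(A_1)$, and let $p\geq 0$ and $1\leq m\leq N-1$. Then $(d'_p)^N=0$, the
maps $\Phi'_{N-m,p}$ and $\Phi'_{m,p}$ induce isomorphisms
\[
\begin{array}{rcll}
H_{(m),p-1}(E',d'_p)&\simeq&E'_{p-1}/d'(E'_p),\\[1mm]
H_{(m),Nr+p-1}(E',d'_p)&\simeq&H_{2r+p-1}(E')&(r\geq 1),\\[1mm]
H_{(m),Nr+m+p-1}(E',d'_p)&\simeq&H_{2r+p}(E')&(r\geq 0),
\end{array}
\]
and $H_{(m),n}(E',d'_p)=0$ in all other degrees.
\end{theorem}

\noindent{\bf Proof.} For $n,n'\geq 0$, the module $\Hom(P_n,P_{n'})=P_{n'}^n$
is free on the nondecreasing maps $\{0,\dots,n'\}\to\{0,\dots,n\}$. So $E'$
defines a covariant $\bk$-linear functor $P_n\mapsto E'_n$, which takes the
deletion of the letter in position $i$ to the $i$-th face. The homotopy
equivalence and the contractible complex of the preceding proof involve only
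the $P_n$ with $n\geq 0$. Apply this functor to them in place of
$\Hom(-,E)$. $\Box$

\medskip
The cases $p=0$ and $p=1$ of Theorems \ref{main} and \ref{dual} give Theorem~4
of \cite{DV}.

\section{Further results and comments}

As the last proof shows, the inverses and homotopies in Theorem~\ref{main} are,
in each degree, fixed linear combinations of cosimplicial operators. Statements
$(i)$ and $(ii)$ therefore hold for cosimplicial objects of any $\bk$-linear
additive category.

The invertibility required in $(A_1)$ was used only in Lemma~\ref{criterion},
and it cannot be weakened. Suppose only that $[N]=0$, and take the constant
cosimplicial module $E^n=\bk$. Then $d_0$ acts on $E^n$ as multiplication by
$[n+2]$, so $H^n_{(N-1)}(E,d_0)=\bk/[n+1]\bk$ for $1\leq n\leq N-2$. These
modules vanish, as Theorem~\ref{main} asserts, only if $[2],\dots,[N-1]$ are
invertible.

The codegeneracies enter the proof through the words with repeated letters,
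which make $R^\ell$ stable under $y\mapsto x_0y$. We do not treat the variant
mentioned in Remark~4 of \cite{DV}, in which the codegeneracies are replaced by
the assumption that all the $\delta_{p+1}$ are acyclic.

\end{document}
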